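# Anomalous dissipation and sharp scaling laws in the inviscid limit of the stochastic Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the statistically steady states of the cubic complex Ginzburg–Landau equation with viscosity $\gamma$, a fixed Gaussian force, and a linear damping $\alpha$ that may vanish. For $\alpha=0$ the linear equation has mean mass of order $\gamma^{-1}$. We prove that the nonlinear equation has mean mass $O(\gamma^{-2/3})$ in every bounded domain of dimension $d\le3$, for both signs of the nonlinearity. This establishes weak anomalous dissipation and a direct cascade with constant flux. In dimension one the bound improves to $O(\gamma^{-1/2})$. For the one-dimensional defocusing equation, with Dirichlet or periodic conditions, we obtain matching upper and lower bounds. The mass is of order $(\alpha+\sqrt\gamma)^{-1}$, and viscosity overtakes damping at $\gamma\sim\alpha^2$. When viscosity dominates, the dissipation length is $\gamma^{1/4}$.

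## 1. Introduction

Let $D\subset\mathbb R^d$, $d\le3$, be a bounded open set. For $\gamma\in(0,1]$ and $\alpha\in[0,1]$, consider
$$du=\big[(\gamma+i)\Delta u+i\sigma|u|^2u-\alpha u\big]dt+Q\,dW,\qquad u|_{\partial D}=0.\tag{1.1}$$
The equation is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. At $\gamma=0$ it becomes the damped and forced nonlinear Schrödinger (NLS) equation. Forced NLS equations with weak dissipation are standard models of optical and wave turbulence [DNPZ].

The force injects the mass $\|u\|^2=\int|u|^2$ at a fixed rate $\varepsilon$. A sufficiently regular steady state therefore satisfies
$$2\gamma\,\mathbb E\|\nabla u\|^2+2\alpha\,\mathbb E\|u\|^2=\varepsilon.\tag{1.2}$$
For $d=1$, $\sigma=1$ and fixed $\alpha>0$, Nguyen [Ngu] proved that the steady states converge to that of NLS as $\gamma\to0$. In that regime the damping absorbs all of the input.

Turbulence theory concerns the opposite regime, in which $\alpha$ is negligible. Then (1.2) gives only $\mathbb E\|u\|^2\le C/\gamma$, and the linear equation attains this order. The basic question is whether the nonlinearity carries the mass to small scales, so that
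$$\gamma\,\mathbb E\|u\|^2\to0\qquad\text{as }\gamma\to0.\tag{1.3}$$
Following [BCPW], we call (1.3) *weak anomalous dissipation*. The next question is to find the true size of the solution and the scale at which it dissipates.

### 1.1. Summary of main results

The first result answers the basic question.

**Theorem 1.1.** *For $d\le3$ and $\sigma=\pm1$, every steady state of (1.1) satisfies $\mathbb E\|u\|^2\le C\gamma^{-2/3}$. If $\alpha\ll\gamma^{2/3}$, the mean flux of mass through every wave number between the forcing scale and $o(\gamma^{-1/6})$ tends to $\varepsilon$.*

This includes the focusing equations in dimensions two and three, whose inviscid versions blow up. See Theorem 2.3 and Corollary 2.4.

The second result concerns dimension one.

**Theorem 1.2.** *For $d=1$ and $\sigma=\pm1$, one has $\mathbb E\|u\|^2\le C\gamma^{-1/2}$. If $\sigma=-1$ and at least two modes are forced, then*
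$$\mathbb E\|u\|^2\asymp(\alpha+\sqrt\gamma)^{-1}.$$
*If moreover $\alpha\ll\sqrt\gamma$, then $\mathbb E\|u\|_{H^s}^2\asymp\gamma^{-(s+1)/2}$ for $0\le s\le2$.*

The defocusing statements also hold on the circle, where there is no boundary to create small scales. See Theorems 2.6 and 2.7.

### 1.2. Previous related literature

For fixed damping, mixing of the stochastic NLS equation was proved in [DO], and the inviscid limit was treated in [Ngu]. Recent extensions of the mixing theory include [CXZ, LLS, NP]. These works do not address vanishing damping. When the force is proportional to $\sqrt\gamma$, the steady states remain bounded in $H^1$ and have inviscid limits [KS], so there is no cascade of mass.

For the three-dimensional Navier–Stokes equations, (1.3) implies the Kolmogorov 4/5 law [BCPW], but (1.3) itself is unproved. Bedrossian [Bed] derived flux laws for the forced NLS equation, again under hypotheses of anomalous dissipation type. Unconditional results are known for passive scalars [BBP], shell models [FGV] and the Burgers equation, for which Boritchev [Bor] obtained matching bounds on Sobolev norms. For focusing NLS, anomalous dissipation of mass has been observed numerically [JPR].

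The closest rigorous works are those of Kuksin [K1, K2] and Huang–Kuksin [HK]. They treat equations with small or zero dispersion and prove non-matching upper and lower bounds for high Sobolev norms. We know of no earlier proof of (1.3) for (1.1), and of no earlier matching bounds for it in this regime.

### 1.3. Methodology of the proofs

The mechanism behind Theorem 1.1 is the one identified by Kuksin [K1]. The nonlinearity rotates the phase at the speed $|u|^2$, which varies in space, and this creates gradients. A virial identity measures the effect. The classical one, however, has a viscous error at the level of $H^{3/2}$, which (1.2) does not control. We replace the derivative in the virial functional by a finite difference and localize to one level of $|u|$. All errors are then bounded by $\|\nabla u\|^2$.

The exponent $1/2$ has a simple explanation. A wave of amplitude $a$ varies on the length $1/a$, so (1.2) suggests $\gamma a^4\sim1$. In the defocusing case we must exclude a much larger, almost uniform condensate. The noise would excite long sound waves on such a condensate at a rate proportional to its mass. An interaction virial identity, in the spirit of [CGT, PV], shows that the energy of these waves must stay small. We then show that viscosity cannot remove this energy fast enough.

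For the last step we use a conserved perturbation determinant. Such determinants appear in [KVZ], and related conserved energies near a condensate appear in [KL]. We place the spectral parameter near the edge of the spectral gap of the condensate, where the determinant is sensitive to long waves and insensitive to small scales.

Section 2 gives the precise statements. Section 3 contains the one-dimensional moment bounds. Section 4 proves anomalous dissipation, and Section 5 proves the sharp estimates. Appendix A collects two resolvent bounds.

## 2. Assumptions and main results

### 2.1. Functional settings and assumptions

Let $(e_k)$ be a real orthonormal basis of $L^2(D)$ with $-\Delta e_k=\mu_ke_k$. Put $\|u\|_{H^s}^2=\sum_k(1+\mu_k)^s|(u,e_k)|^2$. The *periodic case* means that $D=\mathbb R/\mathbb Z$ and $\alpha\ge\gamma$; this restriction on $\alpha$ takes the place of the Poincaré inequality.

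**Assumption 2.1.** The force is
$$Q\,dW=\sum_{k=1}^N\lambda_ke_k\,(dB_k^1+i\,dB_k^2),$$
where the $B_k^j$ are independent real Brownian motions. The numbers $\lambda_k\ge0$ do not depend on $\gamma$ or $\alpha$, and $\varepsilon:=2\sum_k\lambda_k^2>0$.

**Definition 2.2.** A *stationary solution* is a stationary, adapted, weakly continuous $L^2$-valued process that satisfies (1.1) tested against each $e_k$, takes values in the form domain of $-\Delta$ for almost every time, and obeys
$$2\gamma\,\mathbb E\|\nabla u\|^2+2\alpha\,\mathbb E\|u\|^2\le\varepsilon,\qquad\mathbb E\big[\|u\|^n\|u\|_{H^1}^2\big]<\infty\quad(n\ge0).\tag{2.1}$$

Since $d\le3$, interpolation gives $\mathbb E[\|u\|^n\|u\|_{L^3}^3]<\infty$. Stationary solutions exist by the Galerkin compactness method of [FG]. For $d\le2$ the Cauchy problem is well posed in $L^2$, stationary solutions correspond to invariant measures, and (1.2) holds.

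Constants $c,C$ may depend on $D$ and $Q$, but never on $\gamma$, $\alpha$ or the solution. We write $X\asymp Y$ if $cY\le X\le CY$. All results hold for every stationary solution, so uniqueness plays no role.

### 2.2. Anomalous dissipation

**Theorem 2.3.** *Let $D\subset\mathbb R^d$, $d\le3$, be bounded and open, and let $\sigma=\pm1$. Every stationary solution satisfies*
$$\mathbb E\|u\|^2\le C\gamma^{-2/3}.$$

Let $P_\kappa$ be the projection onto the modes with $\mu_k\le\kappa^2$. The mean flux out of these modes and the injection into them are
$$\Pi(\kappa)=-2\,\mathbb E\,\mathrm{Re}\int i\sigma|u|^2u\,\overline{P_\kappa u}\,dx,\qquad\varepsilon(\kappa)=2\sum_{\mu_k\le\kappa^2}\lambda_k^2.$$

**Corollary 2.4.** *In the setting of Theorem 2.3, for all $\kappa>0$,*
$$0\le\varepsilon(\kappa)-\Pi(\kappa)\le C\big(\kappa^2\gamma^{1/3}+\alpha\gamma^{-2/3}\big).$$

Thus, when $\alpha\ll\gamma^{2/3}$, asymptotically all of the input goes to small scales. None of it goes to the modes below the forced ones.

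**Remark 2.5.** The proof does not use dispersion. Consider the equation $du=(\nu\Delta u-i|u|^2u)dt+\sqrt\nu\,Q\,dW$ of [HK], with Dirichlet conditions and $d\le3$. Its steady states satisfy $\mathbb E\|\nabla u\|^2=\varepsilon/2$. Applying Proposition 4.1 below to $\nu^{-1/2}u(t/\nu)$ gives $\mathbb E\|u\|^2\le C\nu^{1/3}$. By interpolation, $\mathbb E\|u\|_{H^s}^2\ge c_s\nu^{-(s-1)/3}$ for every $s\ge1$.

### 2.3. Scaling laws in dimension one

We begin with the equation studied in [Ngu].

**Theorem 2.6.** *Let $D=(0,1)$ and $\sigma=1$. Every stationary solution satisfies $\mathbb E\|u\|^2\le C\gamma^{-1/2}$.*

Let $\vartheta=2\gamma\,\mathbb E\|u_x\|^2/\varepsilon$ be the fraction of the input that viscosity dissipates.

**Theorem 2.7.** *Let $\sigma=-1$, and consider either $D=(0,1)$ or the periodic case. Suppose that at least two of the $\lambda_k$ are nonzero. Every stationary solution satisfies*
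$$\mathbb E\|u\|^2\asymp\frac1{\alpha+\sqrt\gamma},\qquad1-\frac{C\alpha}{\sqrt\gamma}\le\vartheta\le\frac{C\gamma}{\alpha^2}.\tag{2.2}$$
*There is $c_0>0$ such that, if $\alpha\le c_0\sqrt\gamma$, then*
$$\mathbb E\|u\|_{H^s}^2\asymp\gamma^{-(s+1)/2}\qquad(0\le s\le2),\tag{2.3}$$
*and, for $\kappa^2\ge\max_{k\le N}\mu_k$,*
$$\varepsilon-C\Big(\kappa^2\sqrt\gamma+\frac\alpha{\sqrt\gamma}\Big)\le\Pi(\kappa)\le\frac C{\kappa^2\sqrt\gamma}.\tag{2.4}$$

By (2.4), the range of constant flux ends at $\kappa\sim\gamma^{-1/4}$.

A steady state of the damped NLS equation has mean mass exactly $\varepsilon/(2\alpha)$. By Theorems 2.6 and 2.7, the mass for (1.1) is negligible in comparison when $\gamma\gg\alpha^2$, for either sign. The approximation in [Ngu] therefore fails in that range. In the defocusing case the ratio of the two masses tends to one when $\gamma\ll\alpha^2$, so the threshold is sharp.

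**Remark 2.8.** We do not prove that the exponent $2/3$ is optimal for $d\ge2$, or that $1/2$ is optimal in the focusing case. For $s>2$ we obtain only the lower bound in (2.3). Note also that (2.2) rules out, in its setting, the stronger form of anomalous dissipation in which the mass stays bounded.

## 3. A priori moment estimates

In this section $d=1$. Dirichlet solutions are extended to odd $2$-periodic functions. Itô's formula for powers of the mass gives
$$\gamma\,\mathbb E\big[\|u\|^{2n}\|u_x\|^2\big]+\alpha\,\mathbb E\|u\|^{2n+2}\le C_n\,\mathbb E\|u\|^{2n},\qquad n=0,1,2,\dots\tag{3.1}$$

For fixed $\gamma$, all Sobolev norms of a stationary solution have finite moments of all orders. This is the usual parabolic bootstrap: the nonlinear term in the $H^n$ energy identity is at most
$$C\|u\|_{L^\infty}^2\|u\|_{H^n}^2\le\tfrac\gamma2\|u\|_{H^{n+1}}^2+C_\gamma(1+\|u\|^{q_n}).$$
We use this only to justify $\mathbb E\mathcal LF=0$, where $\mathcal L$ is the generator and $F$ is any of the functionals below.

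For the rest of the section let $\sigma=-1$. Set
$$\hbar^2=\alpha+\sqrt\gamma,\qquad\tilde\gamma=\gamma\hbar^{-4},\qquad\tilde\alpha=\alpha\hbar^{-2},\qquad v(y,s)=\tfrac{\hbar}{\sqrt2}\,u(\hbar y,\hbar^{-2}s).$$
Then $\tilde\alpha+\sqrt{\tilde\gamma}=1$, and $v$ lives on a circle of length $\ell=1/\hbar$ or $\ell=2/\hbar$. Its generator is
$$\mathcal L=\hbar^{-4}\mathcal H+\tilde\gamma\mathcal D-\tilde\alpha\mathcal A+\mathcal N.$$
Here $\mathcal H$, $\mathcal D$ and $\mathcal A$ are the derivatives along the vector fields $i(v''-2|v|^2v)$, $v''$ and $v$. The last operator is $\mathcal NF=\frac12\sum_\phi d^2F[\phi,\phi]$, where $\phi$ runs over $\phi_k$ and $i\phi_k$, with $\phi_k(y)=\lambda_ke_k(\hbar y)/\sqrt2$. These functions and their first two derivatives are bounded uniformly in $\hbar$.

Write $\langle\cdot\rangle$ for the spatial average, and define
$$\rho=|v|^2,\qquad R=\langle\rho\rangle,\qquad\bar R=1+R,\qquad f=\rho-R,\qquad m=\mathbb E\bar R,$$
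$$K=\langle|v'|^2\rangle,\qquad\mathcal E=K+\langle f^2\rangle,\qquad J=\langle f^2(\rho+R)\rangle,\qquad Z=\langle|v''|^2+\rho'^2+\rho|v'|^2\rangle.$$
The quantity $\mathcal E$ is the energy in excess of that of a constant with the same mass. We will use
$$R\langle f^2\rangle\le J,\qquad\langle|f|^3\rangle\le J,\qquad\langle f^2\rangle\le J^{2/3},\qquad K^2\le RZ,\qquad\langle|v'|^3\rangle\le Z.\tag{3.2}$$
The last two follow by integration by parts. For instance, $\langle|v'|^3\rangle\le2\langle|v||v'||v''|\rangle$.

**Lemma 3.1.** *With $b=\sum_\phi\langle|\phi|^2\rangle$, which is independent of $\hbar$,*
$$2\tilde\gamma\,\mathbb EK+2\tilde\alpha\,\mathbb ER=b,\qquad\tilde\gamma\,\mathbb EZ+\tilde\alpha\,\mathbb EK\le Cm.\tag{3.3}$$
*If $\tilde\gamma\ge1/4$, then also*
$$\mathbb E[\bar RK]\le Cm,\qquad m\le C\hbar^{-2},\qquad\mathbb E\bar R^2\le C\hbar^{-2}m,\qquad\mathbb E[\bar RZ]\le C(\hbar^{-2}m+\mathbb EJ).\tag{3.4}$$

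*Proof.* We have $\mathcal LR=b-2\tilde\gamma K-2\tilde\alpha R$, which gives the identity in (3.3). Since $|dR[\phi]|\le C\sqrt R$, the relation $\mathbb E\mathcal L\bar R^2=0$ gives
$$\mathbb E[\bar R(\tilde\gamma K+\tilde\alpha R)]\le Cm.$$
Moreover $\tilde\gamma K+\tilde\alpha R\ge\tilde\gamma\hbar^2R$, by the Poincaré inequality in the Dirichlet case and by $\alpha\ge\gamma$ in the periodic case. The first three bounds in (3.4) follow.

The energy $I=K+\langle\rho^2\rangle$ satisfies $\mathcal HI=0$. Using $\mathcal D\rho=\rho''-2|v'|^2$, we find
$$\mathcal DI=-\langle2|v''|^2+2\rho'^2+4\rho|v'|^2\rangle,\qquad\mathcal AI=2K+4\langle\rho^2\rangle,\qquad\mathcal NI\le C\bar R.$$
This gives the inequality in (3.3). Finally, $|dI[\phi]|\le C\sqrt{\bar RI}$, so
$$\mathcal L(\bar RI)\le-2\tilde\gamma\bar RZ+C(\bar R^2+I).$$
Since $I\le K+\bar R^2+J$, the last bound in (3.4) follows. ∎

The next lemma says that the density fluctuations are controlled by the kinetic energy.

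**Lemma 3.2.** *There is $\hbar_0>0$ such that, if $\hbar\le\hbar_0$ and $\tilde\gamma\ge1/4$, then*
$$\mathbb E(1+J+Z)\le Cm,\qquad\mathbb E[\bar R(1+\mathcal E)]\le Cm,\qquad\mathbb E(1+\mathcal E)\le Cm^{2/3}.\tag{3.5}$$

*Proof.* Let $j=\mathrm{Im}(\bar vv')$. Let $X=\partial^{-1}f$ be the periodic primitive with mean zero, and put $P=\langle Xj\rangle$. The local conservation laws of NLS are
$$\mathcal H\rho=-2j',\qquad\mathcal Hj=-\big(2|v'|^2+\rho^2-\tfrac12\rho''\big)'.$$
Together with $\rho|v'|^2=j^2+\frac14\rho'^2$ and $\langle f\rho^2\rangle=J$, they give
$$\mathcal HP=\langle\rho'^2\rangle+J+2\langle j\rangle^2-2RK\ge J-2RK.\tag{3.6}$$

Next, $\mathcal Dj=j''-2\,\mathrm{Im}(\bar v'v'')$, so
$$\mathcal DP=2\langle\rho'j\rangle-2\langle X\,\mathrm{Im}(\bar v'v'')\rangle-2\langle j\,\partial^{-1}(|v'|^2-K)\rangle.$$
We use $\|\partial^{-1}g\|_{L^\infty}\le\ell\langle|g|\rangle$, $\langle|j|\rangle\le\sqrt{RK}$ and $K\le\sqrt{RZ}$ to obtain
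$$|\mathcal DP|\le CZ+C\hbar^{-1}R\sqrt{KZ}.$$
The same bounds, with $\mathcal AP=4P$ and the boundedness of $\phi$ and $\phi'$, give
$$|\mathcal AP|+|\mathcal NP|\le C\hbar^{-1}\big(\bar R\sqrt{RK}+R\big).$$

Insert these estimates and (3.6) into $\mathbb E\mathcal LP=0$. By Young's inequality and Lemma 3.1,
$$\mathbb EJ\le C\,\mathbb E[RK+Z+R]+C\hbar^6\,\mathbb E[\bar RZ+\bar R^2]\le Cm+C\hbar^6\,\mathbb EJ.$$
Hence $\mathbb EJ\le Cm$ for small $\hbar$. The bounds (3.5) now follow from (3.2)–(3.4). ∎

## 4. Anomalous dissipation

### 4.1. Proofs of Theorem 2.3 and Corollary 2.4

Both results follow from the next proposition, whose proof is deferred to Section 4.2.

**Proposition 4.1.** *Let $u$ be a stationary weak solution of (1.1) in a bounded open set $D$, with $\gamma+i$ replaced by any complex number of modulus at most $2$. Suppose that $\mathbb E(\|\nabla u\|^2+\|u\|_{L^3}^3)<\infty$, and put $\Lambda=1+\varepsilon+\mathbb E\|\nabla u\|^2$. Then, with $C$ depending only on $D$,*
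$$\mathbb E\,\big|\{x:|u(x)|^2\ge2r\}\big|\le C\Lambda r^{-3/2}\quad(r\ge1),\qquad\mathbb E\|u\|^2\le C\Lambda^{2/3}.$$

By (2.1) we have $\Lambda\le C/\gamma$, which proves Theorem 2.3.

Itô's formula for the finite-dimensional process $P_\kappa u$ gives
$$\varepsilon(\kappa)-\Pi(\kappa)=2\gamma\,\mathbb E\|\nabla P_\kappa u\|^2+2\alpha\,\mathbb E\|P_\kappa u\|^2.\tag{4.1}$$
The right side lies between $0$ and $2(\gamma\kappa^2+\alpha)\mathbb E\|u\|^2$. This proves Corollary 2.4. ∎

### 4.2. Proof of the auxiliary result

Extend $u$ by zero outside $D$. Fix a nonzero real function $\chi\in C_c^\infty((1,2))$ and a level $r\ge1$. Put
$$w(z)=\chi(|z|^2/r)\,z,\qquad h=r^{-1/2},\qquad u_{\pm h}(x)=u(x_1\pm h,x_2,\dots,x_d).$$
As a map of $\mathbb R^2$, $w$ satisfies
$$|w|\le Cr^{1/2},\qquad|dw|\le C,\qquad|d^2w|\le Cr^{-1/2}.$$
Consider the bounded functional
$$F(u)=\int x_1\,\mathrm{Im}\big(\overline{w(u)}\,w(u_h)\big)\,dx.$$

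*Step 1: the linear and Itô terms.* The $L^2$ gradient $\nabla F(u)$ is a sum of two terms. Each is the product of an affine function of $x_1$, a factor $dw(u)$, and a factor $w(u_{\pm h})$. It is bounded by $Cr^{1/2}$, and $dw$ vanishes near the origin. The chain rule and the Poincaré inequality therefore give
$$\nabla F(u)\in H_0^1(D),\qquad\|\nabla F(u)\|_{H^1}\le C\|\nabla u\|.$$
Also $|d^2F(u)[\phi,\phi]|\le C\|\phi\|^2$. The constants in these two bounds do not depend on $r$.

Apply Itô's formula to $F(e^{\eta\Delta}u)$, where $e^{\eta\Delta}$ is the Dirichlet heat semigroup and $\eta>0$. This is legitimate because $e^{\eta\Delta}u$ is a semimartingale at each point $x$. Take expectations and use stationarity. The linear terms and the Itô correction contribute at most $C\Lambda$, uniformly in $\eta$.

As $\eta\to0$, the function $e^{\eta\Delta}(|u|^2u)$ converges in $L^1$, while $\nabla F(e^{\eta\Delta}u)$ is bounded and converges in measure. Dominated convergence yields
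$$\big|\mathbb E\,dF(u)[i|u|^2u]\big|\le C\Lambda.\tag{4.2}$$

*Step 2: the nonlinear term.* Since $dw(z)[iz]=iw(z)$,
$$dF(u)[i|u|^2u]=\int x_1\,(|u_h|^2-|u|^2)\,\mathrm{Re}\big(\overline{w(u)}\,w(u_h)\big)\,dx.$$
Let $\Gamma(t)=\int_0^ts\,\chi(s/r)^2\,ds$, and define
$$\Xi_r(z,z')=(|z'|^2-|z|^2)\,\mathrm{Re}\big(\overline{w(z)}\,w(z')\big)-\Gamma(|z'|^2)+\Gamma(|z|^2).$$
The function $\Xi_1$ has bounded second derivatives. It vanishes on the diagonal together with its gradient in $z'$, because $\Gamma'(|z|^2)=|w(z)|^2$. Since $\Xi_r(z,z')=r^2\,\Xi_1(r^{-1/2}z,r^{-1/2}z')$, we get
$$|\Xi_r(z,z')|\le Cr|z-z'|^2.$$

A change of variables gives
$$\int x_1\big(\Gamma(|u_h|^2)-\Gamma(|u|^2)\big)dx=-h\int\Gamma(|u|^2)\,dx.$$
Using $\|u_h-u\|\le h\|\nabla u\|$ and $rh^2=1$, we conclude that
$$\Big|dF(u)[i|u|^2u]+h\int\Gamma(|u|^2)\,dx\Big|\le C\|\nabla u\|^2.\tag{4.3}$$

*Step 3: conclusion.* By (4.2) and (4.3),
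$$r^{-1/2}\,\mathbb E\int\Gamma(|u|^2)\,dx\le C\Lambda.$$
The function $\Gamma$ is nonnegative and equals $cr^2$ on $[2r,\infty)$. This proves the first assertion. Integrating over the levels gives $\mathbb E\|u\|^2\le Cr_0+C\Lambda r_0^{-1/2}$ for every $r_0\ge1$. Choose $r_0=\Lambda^{2/3}$. ∎

### 4.3. Proof of Theorem 2.6

In dimension one, the classical virial functional for bounded domains [Kav] can be used directly. Let
$$P_0=\int_0^1(x-\tfrac12)\,\mathrm{Im}(\bar uu_x)\,dx.$$
Its Itô correction vanishes because the $e_k$ are real. Integration by parts gives
$$\mathcal LP_0=2\|u_x\|^2-\tfrac12\|u\|_{L^4}^4-\tfrac12\big(|u_x(0)|^2+|u_x(1)|^2\big)-2\gamma\int_0^1(x-\tfrac12)\,\mathrm{Im}(\bar u_xu_{xx})\,dx-2\alpha P_0.$$
Since $|P_0|\le C\|u_x\|^2$, it follows that
$$\mathbb E\|u\|_{L^4}^4\le C\,\mathbb E\|u_x\|^2+\gamma^2\,\mathbb E\|u_{xx}\|^2.\tag{4.4}$$

The energy satisfies
$$\mathcal L\big(\|u_x\|^2-\tfrac12\|u\|_{L^4}^4\big)\le-\gamma\|u_{xx}\|^2+\gamma\|u\|_{L^6}^6+2\alpha\|u\|_{L^4}^4+C.$$
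By $\|u\|_{L^6}^6\le4\|u\|^4\|u_x\|^2$ and (3.1) with $n=2$,
$$\gamma\,\mathbb E\|u\|_{L^6}^6\le C\,\mathbb E\|u\|^4\le C\,\mathbb E\|u\|_{L^4}^4.$$
Therefore $\gamma^2\,\mathbb E\|u_{xx}\|^2\le C\gamma\,(1+\mathbb E\|u\|_{L^4}^4)$.

For small $\gamma$ this term is absorbed in (4.4), and we obtain $(\mathbb E\|u\|^2)^2\le\mathbb E\|u\|_{L^4}^4\le C/\gamma$. For $\gamma$ bounded away from zero, the claim follows from (1.2). ∎

## 5. Sharp estimates for the defocusing equation

### 5.1. Proof of Theorem 2.7

We use the notation of Section 3. The main ingredient is a conserved quantity that the noise increases at a rate proportional to $R$, and that the dissipation changes more slowly.

**Proposition 5.1.** *Suppose that at least two of the $\lambda_k$ are nonzero. For every sufficiently large $\beta$ there is a smooth functional $\mathcal G$ of polynomial growth such that $\mathcal H\mathcal G=0$ and*
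$$|\mathcal D\mathcal G|+|\mathcal A\mathcal G|\le C_\beta\sqrt{(1+\mathcal E)(1+J+Z)},\tag{5.1}$$
$$\mathcal N\mathcal G\ge cR-C\beta^{-2}\bar R(1+\mathcal E)-C_\beta\sqrt{\bar R(1+\mathcal E)}-C_\beta(1+\mathcal E).\tag{5.2}$$
*No constant depends on $\hbar$, and $c,C$ do not depend on $\beta$.*

Assuming this, we first show that
$$m\le C.\tag{5.3}$$
If $\tilde\gamma<1/4$, then $\tilde\alpha>1/2$ and (3.3) gives (5.3). If $\tilde\gamma\ge1/4$ and $\hbar>\hbar_0$, then (3.4) gives it.

In the remaining case, insert (5.1) and (5.2) into $\mathbb E\mathcal L\mathcal G=0$. By the Cauchy–Schwarz inequality and (3.5),
$$c(m-1)\le C\beta^{-2}m+C_\beta\,m^{5/6}.$$
Fixing $\beta$ large proves (5.3).

Now (3.3) gives $\tilde\gamma\,\mathbb EZ\le C$. Since $K\le\sqrt{RZ}$,
$$b=2\tilde\gamma\,\mathbb EK+2\tilde\alpha\,\mathbb ER\le C\sqrt{\mathbb ER}+2\,\mathbb ER.$$
Hence $\mathbb ER\asymp1$, that is, $\mathbb E\|u\|^2\asymp\hbar^{-2}$. This is the first assertion of (2.2).

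The lower bound on $\vartheta$ follows from $1-\vartheta=2\alpha\,\mathbb E\|u\|^2/\varepsilon$. For the upper bound, (3.3) gives
$$\vartheta=2\tilde\gamma\,\mathbb EK/b\le C\tilde\gamma/\tilde\alpha\le C\gamma/\alpha^2.$$

Suppose next that $\alpha\le c_0\sqrt\gamma$ with $c_0$ small. Then $\vartheta\ge1/2$, $\hbar^2\asymp\sqrt\gamma$ and $\mathbb EZ\le C$. In the original variables,
$$\mathbb E\|u\|^2\le C\gamma^{-1/2},\qquad\mathbb E\|u\|_{H^1}^2\ge c\gamma^{-1},\qquad\mathbb E\|u\|_{H^2}^2\le C\gamma^{-3/2}.$$
The function $s\mapsto\log\mathbb E\|u\|_{H^s}^2$ is convex. These three bounds therefore imply (2.3), as well as its lower bound for every $s>2$.

The lower bound in (2.4) follows from (4.1). For the upper bound, subtract (4.1) from (1.2) to get
$$\Pi(\kappa)\le2\kappa^{-2}\big(\gamma\,\mathbb E\|u_{xx}\|^2+\alpha\,\mathbb E\|u_x\|^2\big)\le C\kappa^{-2}\gamma^{-1/2}.\qquad∎$$

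### 5.2. Proof of Proposition 5.1

For matrices, $|\cdot|$ denotes the Hilbert–Schmidt norm. For operators on $L^2(\mathbb R/\ell\mathbb Z;\mathbb C^2)$, put $\tau=\ell^{-1}\mathrm{Tr}$ and $\|T\|_2^2=\tau(T^*T)$.

*Step 1: the conserved quantity.* Let
$$L=i\begin{pmatrix}\partial&-v\\\bar v&-\partial\end{pmatrix},\qquad V=\begin{pmatrix}f&v'\\\bar v'&f\end{pmatrix}.$$
A direct computation gives
$$L^2-R=-\partial^2+V.$$
The operator $L$ is the Zakharov–Shabat operator. Its periodic eigenvalues, with their multiplicities, are conserved by smooth solutions of $v_t=i(v''-2|v|^2v)$; see [GK]. Since $R$ is also conserved, so is the spectrum of $-\partial^2+V$.

Set $G=(-\partial^2+V-i\beta^2)^{-1}$ and $G_0=(-\partial^2-i\beta^2)^{-1}$, and define
$$\mathcal G=\beta^3\ell^{-1}\log\big|\det(1+VG_0)\big|.$$
The operator $VG_0$ is trace class. The determinant is nonzero because $V$ is Hermitian. It depends only on the spectrum: its logarithmic derivative in the spectral parameter is $\mathrm{Tr}(G_0-G)$, and it tends to one as $\beta\to\infty$. Thus $\mathcal H\mathcal G=0$.

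Viewed as a function of $V$, the functional has derivatives
$$d\mathcal G[B]=\beta^3\,\mathrm{Re}\,\big\langle\mathrm{tr}\,G(y,y)B(y)\big\rangle,\qquad d^2\mathcal G[B,B]=-\beta^3\,\mathrm{Re}\,\tau\big((BG)^2\big).\tag{5.4}$$

Let $\omega=(\beta^2+\mathcal M|V|)^{1/2}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Then $|V|\le\omega^2$ and $\omega\ge1$. By (3.2) and the maximal theorem, whose constants do not depend on $\ell$,
$$\langle\omega^4\rangle\le C_\beta(1+\mathcal E),\qquad\langle\omega^6\rangle\le C_\beta(1+J+Z).\tag{5.5}$$
Integrating $d\mathcal G$ along $tV$, $0\le t\le1$, and using Lemma A.1 gives $|\mathcal G|\le C_\beta(1+\mathcal E)$.

*Step 2: the dissipative terms.* We have
$$\mathcal DV=V''-2(|v'|^2-K)\,\mathrm{Id},\qquad\mathcal AV=V+f\,\mathrm{Id}.$$
Insert these in (5.4), and integrate the term containing $V''$ by parts. Lemma A.1 and $\langle|V'|^2\rangle\le2Z$ give
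$$|\mathcal D\mathcal G|+|\mathcal A\mathcal G|\le C_\beta\big(\langle\omega^4\rangle^{1/2}Z^{1/2}+\langle\omega^5\rangle\big).$$
Since $\langle\omega^5\rangle^2\le\langle\omega^4\rangle\langle\omega^6\rangle$, the bound (5.1) follows from (5.5).

*Step 3: the Itô term.* The first and second derivatives of $V$ in a forced direction $\phi$ are
$$V_\phi=\begin{pmatrix}p_\phi&\phi'\\\bar\phi'&p_\phi\end{pmatrix},\qquad V_{\phi\phi}=2\big(|\phi|^2-\langle|\phi|^2\rangle\big)\mathrm{Id},$$
where $p_\phi=2\,\mathrm{Re}(\bar v\phi)-\langle2\,\mathrm{Re}(\bar v\phi)\rangle$. Hence
$$2\mathcal N\mathcal G=\sum_\phi\Big(d\mathcal G[V_{\phi\phi}]-\beta^3\,\mathrm{Re}\,\tau\big((V_\phi G)^2\big)\Big).\tag{5.6}$$
By Lemma A.1, $|d\mathcal G[V_{\phi\phi}]|\le C_\beta(1+\mathcal E)$.

We now replace $G$ by $G_0$ in the second term. The resolvent identity, the operator bound $\|G\|\le\beta^{-2}$, and (A.2) for the zero potential give
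$$\|G-G_0\|_2\le\beta^{-2}\|VG_0\|_2\le C\beta^{-7/2}\sqrt{\mathcal E}.$$
Put $\delta=\|V_\phi(G-G_0)\|_2$. The pointwise bound $|V_\phi|^2\le C(\bar R+|f|)$ implies
$$\delta^2\le C\bar R\,\|G-G_0\|_2^2+C\big\||f|^{1/2}G\big\|_2^2+C\big\||f|^{1/2}G_0\big\|_2^2.$$
By (A.2) and (5.5), we obtain
$$\beta^3\delta^2\le C\beta^{-4}\bar R\,\mathcal E+C_\beta(1+\mathcal E),\qquad\beta^3\|V_\phi G_0\|_2^2\le C\bar R.$$
Furthermore,
$$\big|\tau((V_\phi G)^2)-\tau((V_\phi G_0)^2)\big|\le\delta^2+2\delta\,\|V_\phi G_0\|_2.$$
So the cost of replacing $G$ by $G_0$ in (5.6) is bounded by the three error terms in (5.2).

For the free term, Lemma A.2 and $\langle|V_\phi'|^2\rangle\le C(K+\bar R)$ give
$$-\beta^3\,\mathrm{Re}\,\tau\big((V_\phi G_0)^2\big)\ge c\,\langle p_\phi^2\rangle-C\beta^{-2}\bar R(1+\mathcal E).$$

It remains to sum over $\phi$. The $\phi_k$ are orthogonal, and the numbers $b_k=\langle|\phi_k|^2\rangle$ do not depend on $\hbar$. By Bessel's inequality,
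$$\sum_\phi\langle p_\phi^2\rangle=4\sum_k\Big(\langle\rho|\phi_k|^2\rangle-|\langle\bar v\phi_k\rangle|^2\Big)\ge4R\Big(\sum_kb_k-\max_kb_k\Big)-C\sqrt{\mathcal E}.$$
The coefficient of $R$ is positive because at least two of the $b_k$ are nonzero. This proves (5.2). ∎

## Appendix A. Estimates on matrix Schrödinger operators

Here $\ell\ge1/2$, $\beta\ge1$, and $V$ is any smooth Hermitian $2\times2$ matrix function on $\mathbb R/\ell\mathbb Z$. The objects $G$, $G_0$ and $\omega$ are defined as in Section 5.2. All constants are absolute.

**Lemma A.1.** *The kernel of $G$ satisfies*
$$|G(y,y)|\le C\beta^{-2}\omega(y),\qquad\Big|\frac d{dy}G(y,y)\Big|\le C\beta^{-2}\omega(y)^2.\tag{A.1}$$
*For every bounded matrix function $B$,*
$$\|BG\|_2^2\le C\beta^{-4}\langle|B|^2\omega\rangle.\tag{A.2}$$

*Proof.* Fix $y$ and a unit vector $e\in\mathbb C^2$. The function $g=G(\cdot,y)e$ solves
$$g''=(V-i\beta^2)g-e\,\delta_y.$$
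Pairing with $g$ and taking imaginary parts gives $\beta^2\|g\|_{L^2}^2\le|g(y)|$.

Let $r=\theta/\omega(y)$, where $\theta<1/4$ is a small absolute constant. Put $U=[y-r,y+r]$ and $S=\sup_U|g|$. Since $\int_U|V-i\beta^2|\le Cr\,\omega(y)^2$, the oscillation of $g'$ on $U$ is at most $1+C\theta^2S/r$. So $g$ is within $2r+C\theta^2S$ of an affine function on $U$.

The supremum of an affine function on $U$ is at most $Cr^{-1/2}$ times its $L^2(U)$ norm. For $\theta$ small we therefore get
$$S\le Cr+Cr^{-1/2}\beta^{-1}S^{1/2},\qquad\sup_U|g'|\le C(1+S/r).$$
Since $\omega\ge\beta$, it follows that $S\le C\beta^{-2}\omega(y)$ and $\sup_U|g'|\le C\beta^{-2}\omega(y)^2$.

The same argument applies to $G^*$ and controls the derivative in the second variable. The derivative of $G(y,y)$ is the sum of the two one-sided partial derivatives, taken from the same side of the diagonal. This proves (A.1).

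Finally, (A.2) follows from (A.1) and $GG^*=(G-G^*)/(2i\beta^2)$. ∎

**Lemma A.2.** *For $\beta$ sufficiently large and every smooth Hermitian matrix function $B$,*
$$-\beta^3\,\mathrm{Re}\,\tau\big((BG_0)^2\big)\ge c\,\langle|B|^2\rangle-C\beta^{-2}\langle|B'|^2\rangle.$$

*Proof.* The operator $G_0$ is convolution with an even scalar function $g_0$, and $|g_0(t)|\le C\beta^{-1}e^{-\beta|t|/\sqrt2}$ for $|t|\le\ell/2$. By polarization,
$$\tau\big((BG_0)^2\big)=\langle|B|^2\rangle\int g_0^2\,dt-\frac12\int g_0(t)^2\,\big\langle|B(\cdot+t)-B|^2\big\rangle\,dt.$$
The last term is $O(\beta^{-5}\langle|B'|^2\rangle)$. As $\beta\to\infty$, uniformly in $\ell\ge1/2$,
$$\beta^3\int g_0^2\,dt=\frac{\beta^3}\ell\sum_{k\in2\pi\mathbb Z/\ell}\frac1{(k^2-i\beta^2)^2}\longrightarrow\frac1{2\pi}\int_{\mathbb R}\frac{dk}{(k^2-i)^2}=\frac{e^{3\pi i/4}}4.$$
The limit has negative real part. ∎

## References

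[BBP] J. Bedrossian, A. Blumenthal, S. Punshon-Smith. Lagrangian chaos and scalar advection in stochastic fluid mechanics. *J. Eur. Math. Soc.* 24 (2022).

[BCPW] J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber. A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier–Stokes equations. *Comm. Math. Phys.* 367 (2019).

[Bed] J. Bedrossian. A note on cascade flux laws for the stochastically-driven nonlinear Schrödinger equation. *Nonlinearity* 37 (2024).

[Bor] A. Boritchev. Sharp estimates for turbulence in white-forced generalised Burgers equation. *Geom. Funct. Anal.* 23 (2013).

[CGT] J. Colliander, M. Grillakis, N. Tzirakis. Tensor products and correlation estimates with applications to nonlinear Schrödinger equations. *Comm. Pure Appl. Math.* 62 (2009).

[CXZ] Y. Chen, S. Xiang, Z. Zhang. Exponential mixing for nonlinear Schrödinger equations perturbed by bounded degenerate noise. arXiv:2604.05911.

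[DNPZ] S. Dyachenko, A. C. Newell, A. Pushkarev, V. E. Zakharov. Optical turbulence: weak turbulence, condensates and collapsing filaments in the nonlinear Schrödinger equation. *Physica D* 57 (1992).

[DO] A. Debussche, C. Odasso. Ergodicity for a weakly damped stochastic non-linear Schrödinger equation. *J. Evol. Equ.* 5 (2005).

[FG] F. Flandoli, D. Gatarek. Martingale and stationary solutions for stochastic Navier–Stokes equations. *Probab. Theory Related Fields* 102 (1995).

[FGV] S. Friedlander, N. Glatt-Holtz, V. Vicol. Inviscid limits for a stochastically forced shell model of turbulent flow. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

[GK] B. Grébert, T. Kappeler. *The Defocusing NLS Equation and Its Normal Form.* European Mathematical Society, 2014.

[HK] G. Huang, S. Kuksin. On the energy transfer to high frequencies in the damped/driven nonlinear Schrödinger equation. *Stoch. Partial Differ. Equ. Anal. Comput.* 9 (2021).

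[JPR] C. Josserand, Y. Pomeau, S. Rica. Finite-time localized singularities as a mechanism for turbulent dissipation. *Phys. Rev. Fluids* 5 (2020).

[K1] S. Kuksin. Oscillations in space-periodic nonlinear Schrödinger equations. *Geom. Funct. Anal.* 7 (1997).

[K2] S. Kuksin. Spectral properties of solutions for nonlinear PDEs in the turbulent regime. *Geom. Funct. Anal.* 9 (1999).

[Kav] O. Kavian. A remark on the blowing-up of solutions to the Cauchy problem for nonlinear Schrödinger equations. *Trans. Amer. Math. Soc.* 299 (1987).

[KL] H. Koch, X. Liao. Conserved energies for the one dimensional Gross–Pitaevskii equation. *Adv. Math.* 377 (2021).

[KS] S. Kuksin, A. Shirikyan. Randomly forced CGL equation: stationary measures and the inviscid limit. *J. Phys. A* 37 (2004).

[KVZ] R. Killip, M. Vişan, X. Zhang. Low regularity conservation laws for integrable PDE. *Geom. Funct. Anal.* 28 (2018).

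[LLS] R. Liu, K. Lu, L. Shi. Polynomial mixing for the 3D damped cubic nonlinear Schrödinger equation with degenerate noise. arXiv:2609.08645.

[Ngu] H. D. Nguyen. The inviscid limit for long time statistics of the one-dimensional stochastic Ginzburg–Landau equation. arXiv:2403.08951.

[NP] V. Nersesyan, T. Pan. Polynomial mixing for the weakly damped stochastic nonlinear Schrödinger equation on the whole space. arXiv:2609.08935.

[PV] F. Planchon, L. Vega. Bilinear virial identities and applications. *Ann. Sci. Éc. Norm. Supér.* 42 (2009).
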